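\documentclass[leqno]{amsart}
\usepackage{amssymb}
\newcommand{\pmt}[1]{{\begin{pmatrix} #1 \end{pmatrix}}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ip}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem*{introtheorem}{Theorem}
\newtheorem*{introcorollary}{Corollary}
\newtheorem*{mainlemma}{Main Lemma}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem*{question}{Question}

\title[Complete bounded surfaces and omitted values]
{Complete bounded surfaces whose Gauss maps omit the maximal number of values}
\author{Claude}
\date{Autonomous unpublished manuscript}
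\subjclass[2020]{Primary 53A10; Secondary 30D35, 53A35, 53D10}

\begin{document}
\begin{abstract}
We construct a complete bounded minimal disk in $\R^3$ whose Gauss map
omits four arbitrarily given points. Thus Fujimoto's bound is attained
among the solutions of the Calabi--Yau problem. The same holds for
surfaces of constant mean curvature one in $H^3$. We also obtain weakly
complete bounded flat fronts in $H^3$, with bounded hyperbolic Gauss maps,
whose ratio of canonical forms omits three given values, which is again
the largest possible number. All of these follow from one theorem on
holomorphic curves in complex Lie groups.
\end{abstract}
\maketitle

\section{Introduction}

By a theorem of Fujimoto \cite{F}, the Gauss map of a complete non-flat
minimal surface in $\R^3$ omits at most four points. The unbounded
surfaces of Scherk and Voss attain this number (cf.\ \cite{O}). Yu
\cite{Y} proved the same bound for the hyperbolic Gauss map of surfaces of
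constant mean curvature one in $H^3$. Both results are the case $k=2$ of a
theorem of Kawakami \cite[Corollary 2.2]{K}: if
\begin{equation}\label{eq:metric}
   ds^2=(1+|g|^2)^k|\omega|^2
\end{equation}
is a complete metric on an open Riemann surface, where $\omega$ is a
holomorphic $1$-form and $g$ is a non-constant meromorphic function, then
$g$ omits at most $k+2$ values.

Flat surfaces in $H^3$ belong to the case $k=1$. A holomorphic immersion
$\mathcal L$ of the unit disk $\D$ into $\SL(2,\C)$ with
\begin{equation}\label{eq:leg}
 \mathcal L^{-1}d\mathcal L=\pmt{0&g\omega\\ \omega&0}
\end{equation}
projects to a \emph{flat front} $\mathcal L\mathcal L^*$ in $H^3$
(cf.\ \cite{GMM,MUY}). The front is \emph{weakly complete} if
$(1+|g|^2)|\omega|^2$ is complete. The function $g$ is its \emph{ratio of
canonical forms}, and $G_+=\mathcal L_{11}/\mathcal L_{21}$,
$G_-=\mathcal L_{12}/\mathcal L_{22}$ are its \emph{hyperbolic Gauss
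maps}. Mart\'\i n, Umehara and Yamada \cite{MUY} found weakly complete
flat fronts with bounded $G_\pm$, and contrasted this with the bound three
for $g$.

On the other hand, each of these classes contains bounded examples. Jones
\cite{J1} found complete bounded holomorphic curves and Nadirashvili
\cite{N} found complete bounded minimal surfaces. Null curves were treated
by Alarc\'on and L\'opez \cite{AL1}, and the question of \cite{MUY} on
Legendrian curves was answered by Alarc\'on, Forstneri\v c and L\'opez
\cite{AFL2}. Such constructions can often preserve \emph{two} omitted
values, as for the surfaces in a slab of \cite{JX,AFL1,AL2}. They rely on
Runge approximation for $g$ (cf.\ \cite{AFL3}), which fails, by Montel's
theorem, once three values are omitted. We know of no earlier complete
bounded example in which $g$ omits three values. It is therefore natural
to ask whether boundedness improves the Picard-type theorems above. We
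show that it does not.

\begin{introtheorem}
Let $k\ge1$, and let $a_1,\dots,a_{k+2}\in\C\cup\{\infty\}$ be distinct.
Let $\Omega$ be a non-empty open subset of a complex Lie group $G$, and
let $E_0,\dots,E_k$ be elements of its Lie algebra. Then there exist a
non-constant meromorphic function $g$ and a holomorphic $1$-form $\omega$
on $\D$, and a holomorphic map $F\colon\D\to\Omega$, such that
\[
   F^{-1}dF=(E_0+gE_1+\dots+g^kE_k)\,\omega ,
\]
\eqref{eq:metric} is a complete Riemannian metric, and $g$ omits
$a_1,\dots,a_{k+2}$.
\end{introtheorem}

\begin{introcorollary}
\begin{enumerate}
\item For any four points of the sphere, there is a complete bounded
minimal immersion $\D\to\R^3$ whose Gauss map omits exactly these points.
\item For any four points of $\partial H^3$, there is a complete bounded
immersion $\D\to H^3$ of constant mean curvature one whose hyperbolic
Gauss map omits exactly these points.
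\item For any three values and any non-empty open sets
$U_\pm\subset\partial H^3$, there is a weakly complete bounded flat front
with $G_\pm(\D)\subset U_\pm$ whose ratio of canonical forms omits exactly
these values.
\end{enumerate}
\end{introcorollary}

As in \cite{N}, we enlarge a disk many times so that its boundary gains
length but hardly descends in a prescribed direction. We first make the
disk resemble a tiny Voss surface near its boundary. This surface is a
tree of nearly flat half-planes, one for each cusp of a Fuchsian group. A
multiplier then bends all the half-planes upward, and makes the scale of
the surface grow along descending paths. Harmonicity forces a loss of
scale elsewhere, but the loss per unit length can be made arbitrarily
small because $\int dt/t$ diverges. (The same divergence underlies
Khintchine's law for sums of partial quotients \cite{Kh}.) Where the scale
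reaches a fixed size, we graft on one of finitely many barriers, which
stops the descent.

\section{Preliminaries}

A rotation of the Riemann sphere acts linearly on the forms
$(1,g,\dots,g^k)\omega$, so we may assume that all $a_j$ are finite. Put
$X:=(\C\cup\{\infty\})\setminus\{a_1,\dots,a_{k+2}\}$. A
$\C^{k+1}$-valued holomorphic $1$-form $\alpha$ on a Riemann surface is
\emph{admissible} if it has no zeros and $\alpha=(1,g,\dots,g^k)\omega$
for a holomorphic map $g$ into $X$. Lengths are measured by $|\alpha|$,
which is comparable to $ds$. The Voss form
\[
   (1,g,\dots,g^k)\,\frac{dg}{(g-a_1)\cdots(g-a_{k+2})}
\]
is admissible on $X$, and has a simple pole at $a_j$ with residue
$v_j\neq0$. We write $W(w)\,dw$ for its pull-back to the universal cover
$\D$ of $X$. Every admissible form on a disk equals $\psi\,W(f)\,dz$,
where $f$ is a holomorphic map into $\D$ and $\psi$ is holomorphic without
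zeros.

We denote by $\ip{\ ,\ }$ the bilinear product of $\C^{k+1}$, and call
$\e\in\C^{k+1}$ \emph{generic} if $\ip{v_j,\e}\ne0$ for all $j$. Let
$\D_r:=\{|z|<r\}$, and let $\Pi$ be the closed right half-plane. The first
lemma bends a half-plane of arbitrary direction into an ascending strip.

\begin{lemma}\label{lem:model}
There are $\eta\in(0,1)$ and $C>0$ such that, for each
$\theta\in[-\pi,\pi]$, there is a holomorphic function
$\Gamma=\Gamma_\theta$ near $\Pi$ with $\Gamma(0)=0$ for which
$h(\xi):=2\eta e^{i\theta}\int_0^\xi e^{\Gamma}$ satisfies
\begin{gather}
 |\Gamma'|\le \frac C{|1+\xi|},\quad |\Gamma+\log(1+\xi)|\le C,\quad
 \Bigl|h'-\frac2{1+\xi}\Bigr|\le\frac C{|1+\xi|^2}
 \quad\text{on }\Pi,\label{eq:model}\\
 \Re(h+\Gamma)\ge0\quad\text{on }\partial\Pi.\label{eq:feedback}
\end{gather}
\end{lemma}

\begin{proof}
We set
\[
 E:=\frac{i\theta(1+2\xi)-2\eta e^{i\theta}\xi}{(1+\xi)^2}-i\theta,
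 \qquad
 \Gamma:=\log\Bigl(1+\frac\xi\eta\Bigr)-2\log(1+\xi)+E .
\]
Then $h'=2(\xi+\eta)(1+\xi)^{-2}e^{E+i\theta}$. This gives
\eqref{eq:model}, and the last constant there is independent of $\eta$.
The function $\tilde E:=h-2\log(1+\xi)+E$ and its second derivative are
bounded independently of $\eta$ and $\theta$. Since $\tilde E(0)=0$ and
$\tilde E'(0)=-2$, we have $\Re\tilde E(iy)\ge-C'\min(y^2,1)$ with an
absolute constant $C'$. On the other hand,
$\log|1+iy/\eta|\ge\frac12\log(1+\eta^{-2})\min(y^2,1)$. Hence
\eqref{eq:feedback} holds for small $\eta$.
\end{proof}

We next localize $\Gamma$. A \emph{cut-off} is a smooth function
$\chi\colon\R\to[0,1]$ which vanishes for $|t|\le c$, equals $1$ for
$|t|\ge C$, and has $C^2$-norm at most $C$. The constants in the next
lemma depend only on these bounds.

\begin{lemma}\label{lem:Phi}
Let $\chi$ be a cut-off, $N$ a large number and $B:=\sqrt{\log N}$. There
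are $\mu\in\R$ with $|\mu|\le C/B$ and a function $\Phi\in C^1(\Pi)$,
holomorphic in the interior, such that $\Phi(0)=0$ and
\begin{gather}
 \Re\Phi(it)=\chi(t)\Bigl(\Re\Gamma\Bigl(\frac{it}N\Bigr)+\frac BN
     -\frac{\mu|t|}{N+|t|}\Bigr),\label{eq:bdry}\\
 |\Phi(\zeta)-\Gamma(\zeta/N)|\le \frac CB,\qquad
 |\Phi'(\zeta)|\le \frac{CB}N\min(1,|\zeta|).\label{eq:Phi}
\end{gather}
\end{lemma}

\begin{proof}
For a bounded real Lipschitz function $q$ with $q(0)=0$, the function
\[
 S[q](\zeta):=\frac1\pi\int_\R q(t)
   \Bigl(\frac1{\zeta-it}+\frac1{it}\Bigr)dt
\]
vanishes at $0$ and has real part $q(t)$ at $it$. Its derivative is
$\frac1{\pi i}\int q'(t)(\zeta-it)^{-1}dt$. Put
\[
 q_1:=(\chi-1)\Re\Gamma(it/N)+\chi B/N,\qquad q_2:=\chi|t|/(N+|t|).
\]
The function $q_1'$ has fixed compact support, integral zero and
$C^1$-norm $O(B/N)$. So $S[q_1]$ and $S[q_1]'$ are $O(B/N)$.

Since $|y|/(1+|y|)$ is Lipschitz on the circle $\R\cup\{\infty\}$, we have
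$S[q_2]=O(1)$. Moreover $|q_2'|+|q_2''|\le C/N$ and $\int|q_2'|\le C$.
Splitting the integral at the distances $1$ and $N$ from $\Im\zeta$, we
get $|S[q_2]'|\le C(\log N)/N$. At the origin,
\[
  S[q_2]'(0)=\frac1\pi\int_\R\frac{q_2(t)}{t^2}\,dt\ge c\,\frac{\log N}N .
\]
Now $\Phi:=\Gamma(\zeta/N)+S[q_1]-\mu S[q_2]$ satisfies \eqref{eq:bdry}.
It extends by reflection to a fixed neighborhood of $0$, and $\Phi'(0)$ is
real. We choose $\mu$ so that $\Phi'(0)=0$. Then $|\mu|\le CB/\log N=C/B$,
and \eqref{eq:Phi} follows, using the Schwarz lemma near $0$.
\end{proof}

The following assertion provides the barriers.

\begin{lemma}\label{lem:barrier}
Let $K\subset\D$ be a closed Jordan domain with a base point, and let
$\alpha=\varphi W\,dw$, where $\varphi$ is holomorphic and without zeros
near $K$. Let $\e$ be generic and $L,\varepsilon,\varepsilon_1>0$. Then
there are a simply connected Riemann surface $S$, containing a
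neighborhood of $K$, and an admissible form $\beta$ on $S$ such that
$\beta=e^u\alpha$ with $|u|<\varepsilon_1$ on $K$, and
\[
 \{x+\varepsilon\dist(\cdot,K)\le L\}\quad\text{is compact}.
\]
Here $x:=\Re\ip{\int\beta,\e}$ vanishes at the base point.
\end{lemma}

\begin{proof}
By Runge's theorem, we may assume that $\log\varphi$ is a polynomial. Put
$H:=\ip{\int\alpha,\e}$. Since $\e$ is generic, $|dH|$ is a complete flat
metric on $\D$ with cone points at the zeros of $\ip{W,\e}$. Such zeros
exist, and their mutual distances exceed $4\rho$ for some $\rho>0$. Every
component of $\{|H|\le\rho\}$ is compact. Indeed, either $H$ maps it
homeomorphically onto a closed disk, or it lies within $2\rho$ of a cone
point.

Take $R_0>L+3+\max_K|H|$, and put
\[
  U:=\{\Re\zeta\le R_0,\ |\zeta|\ge2R_0\}\cup\{\infty\}.
\]
By Runge's theorem, there is a rational function $Q$, with its only pole
at $2R_0$, which is as close as we like to $\zeta$ on
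$\{|\zeta|\le R_0-1\}$ and satisfies $|Q|<\rho$ on $U$. After adding a
small constant, we may assume that neither $Q(\infty)$ nor any critical
value of $Q$ is a critical value of $H$. Then
\[
 \Sigma:=\{(\zeta,w)\,;\,Q(\zeta)=H(w)\}
\]
is smooth, and $\beta_0:=W(w)\,d\zeta/\ip{W(w),\e}$ is admissible where
$\zeta\ne\infty$. In fact, $\zeta$ is a local coordinate where
$H'(w)\neq0$. At the other points $w$ is one, and
$\beta_0=\alpha/Q'(\zeta)$. We embed $K$ in $\Sigma$ by
$w\mapsto(Q^{-1}(H(w)),w)$. Then $\beta_0$ is close to $\alpha$ on $K$.

Let $\Sigma_-$ be the part of $\Sigma$ over
$\{\Re\zeta\le R_0\}\cup\{\infty\}$. We call the components of the part
over $U$ \emph{wings}. They are compact. Fix a large number $R_1$. The
points of $\Sigma_-$ within distance $R_1$ of $K$ form a compact set,
because $|dH|=|Q'\,d\zeta|\le C|\beta_0|$ on $\Sigma_-$. Let $\Sigma_1$ be
a compact connected bordered neighborhood in $\Sigma_-$ of this set and of
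the wings meeting it, which meets no other wing. Let
$p_j=(\infty,w_j)$ be the finitely many points of $\Sigma_1$ over
$\infty$. Every other boundary point of $\Sigma_1$ satisfies
\begin{equation}\label{eq:alt}
 \Re\zeta=R_0,\qquad\text{or}\qquad
 |\zeta|\le 2R_0\ \text{ and }\ \dist(\cdot,K)\ge R_1 .
\end{equation}

We now bend the surface near each $p_j$. Take a polynomial path
$c_j\colon[0,1]\to\D$ which starts at $w_j$, avoids the zeros of
$\ip{W,\e}$, and ends at a point where $|\ip{W,\e}|<\varepsilon|W|/4$. By
the Mittag-Leffler theorem, there is a meromorphic function $F_j$ near
$\Sigma_1$, with its only pole at $p_j$, such that $F_j+\zeta$ is regular
at $p_j$. Adding a constant, we may assume $\Re F_j>0$ on $\Sigma_1$. For
a small fixed $a>0$, the functions
\[
 \psi_j:=\frac{(sF_j)^a}{1+(sF_j)^a}\qquad(s>0)
\]
take values in a thin compact lens around $[0,1]$. On this lens, $c_j$
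still maps into $\D$ and avoids the zeros. We set
\[
 w^*:=w+\sum_j\bigl(c_j(\psi_j)-w_j\bigr),\qquad
 \beta:=\frac{W(w^*)\,d\zeta}{\ip{W(w),\e}}
   \prod_j\frac{\ip{W(w_j),\e}}{\ip{W(c_j(\psi_j)),\e}} .
\]
As $s\to0$, we have $\psi_j\to0$ away from $p_j$, and so
$\beta\to\beta_0$ away from these points. Near $p_j$, the map $w$ is close
to $w_j$, and $w^*$ is close to $c_j(\psi_j)$. Hence, for small $s$, the
form $\beta$ is admissible on $\Sigma_2:=\Sigma_1\setminus\{p_j\}$, and
\[
   |\ip{\beta,\e}-d\zeta|\le\varepsilon|\beta|/4 .
\]
Since $\psi_j(p_j)=1$, it follows that
$|d\zeta|\le\varepsilon|\beta|/2$ in a neighborhood of $p_j$.

The universal cover of $\Sigma_2$ is thus a complete bordered surface. Let
$d$ be the distance from a lift of $K$. Then
\[
  x\ge\Re\zeta-1-\varepsilon d/4,\qquad
  \Re\zeta\ge-\mathrm{const}-\varepsilon d/2 .
\]
So $\{x+\varepsilon d\le L+1\}$ is compact. By \eqref{eq:alt}, it misses
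the boundary if $R_1$ is large. Let $S$ be the interior of the cover.
Finally, we re-embed $K$ by the local inverse of $w^*$, which is close to
the identity. Then $\beta$ is a multiple of $\alpha$ on $K$, as required.
\end{proof}

To attach many barriers at once, we use Jones' formula \cite{J2} for
bounded solutions of the $\bar\partial$-equation.

\begin{lemma}\label{lem:dbar}
Let $a>1$. Suppose that a simply connected Riemann surface $M$ contains
disjoint conformal copies $K_j$ of $\{|\Re s|<a,\ |\Im s|<1\}$, whose
parts $\{|\Im s|\le1/2\}$ are closed in $M$ and form a locally finite
family. Let $\mu$ be a measurable $(0,1)$-form supported in the parts
$\{|\Re s|\le a-1,\ |\Im s|\le1/4\}$, with $|\mu|\le|ds|$. Then
$\bar\partial v=\mu$ has a continuous solution bounded by a constant
depending only on $a$.
\end{lemma}

\begin{proof}
In $K_j\cap\{|\Im s|<1/2\}$, take the harmonic measure of the two vertical
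sides, and extend it by zero. These functions are subharmonic on $M$, and
their sum is at most $1$. So we may assume $M=\D$. Their least harmonic
majorants also have sum at most $1$, and the $j$-th is at least $c(a)$ at
the center $z_j$ of $K_j$. Harnack's inequality gives
\[
 \sum_j\frac{(1-|z_j|^2)(1-|z|^2)}{|1-\bar z_jz|^2}\le C(a).
\]
We order the points so that $|z_j|$ is non-decreasing, and put
\[
 m_j:=\Bigl(\frac{1-|z_j|^2}{1-\bar z_jz}\Bigr)^2,\quad
 \Psi_j:=\sum_{l\ge j}(1-|z_l|^2)\frac{1+\bar z_lz}{1-\bar z_lz},\quad
 F_j:=m_je^{-\Psi_j}.
\]
Since $\Re\Psi_j\ge\sum_{l\ge j}|m_l|$, we have
$\sum|F_j|\le\int_0^\infty e^{-t}dt=1$. Also $\Re\Psi_j(z_j)\le2C(a)$, so
Harnack's inequality bounds $|F_j|$ from below on the support of
$\mu_j:=\mu|_{K_j}$. By Koebe's distortion theorem, the Cauchy transform
$u_j$ of $\mu_j/F_j$ is bounded in terms of $a$. Then $v:=\sum F_ju_j$ is
the desired solution.
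\end{proof}

\section{The main lemma}

In this section we prove the following assertion. Its essential feature is
that $R$ does not depend on $\alpha$. We write $|\gamma|$ for the length
of a path $\gamma$.

\begin{mainlemma}
For each $\varepsilon\in(0,1)$ there is $R>0$ with the following property.
Let $\alpha$ be admissible near $\overline\D$, let
$\e\colon\partial\D\to\C^{k+1}$ be continuous with $|\e|\le1$, and let
$\lambda,\kappa>0$. Then there are $r\in(1-\kappa,1)$, a simply connected
Riemann surface $M\supset\overline\D_r$, an admissible form $\alpha'$ on
$M$, and a compact bordered domain $M'\subset M$ with $\overline\D_r$ in
its interior, satisfying the conditions below. Here $d$ and $d'$ are the
distances from $0$ for $\alpha$ and $\alpha'$.
\begin{enumerate}
\item[(i)] $\int|\alpha'-\alpha|<\kappa$ along every radius of $\D_r$, and
$d'\ge d-\kappa$ on $\overline\D_r$.
\item[(ii)] Each $q\in M'\setminus\D_r$ is the end of a path $\gamma$ in
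$M$, starting at some $p\in\partial\D_r$, with $|\gamma|\le R\lambda$ and
$d'(q)\ge d(p)+|\gamma|/2-\kappa$.
\item[(iii)] If $q\in\partial M'$, this path also satisfies
$\Re\ip{\int_\gamma\alpha',\e(p/r)}+\varepsilon|\gamma|\ge\lambda$.
\end{enumerate}
\end{mainlemma}

By scaling, we assume $\lambda=1$. It suffices to prove (iii) with
$9\varepsilon$ in place of $\varepsilon$. Take a fine finite net of
generic points in the unit ball, and join nearby ones by short arcs of
generic points. After changing $\e$ by at most $\varepsilon$, we may
assume that it takes values in this compact graph $\mathcal E$, which
depends only on $\varepsilon$, and that $|\e|\le2$.

The constants $C,c>0$, and those implicit in $O(\cdot)$ and $\asymp$,
depend only on $\varepsilon$ and the $a_j$. We fix $N_*$ large in terms of
them, and put $\delta:=(\log N_*)^{-1/2}$. A large integer $n$ is chosen
last. The constants $C_0,c_0>0$ may depend on everything except $n$, and
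$o(1)$ refers to $n\to\infty$.

\subsection*{Cusps}
Write $\alpha=\psi W(f_0)\,dz$ and $Z:=\int_0\alpha$. After an arbitrarily
small change, $f_0$ is a polynomial with
$f_0(\overline\D)\subset\D$. Following Carath\'eodory, we approximate it
by the finite Blaschke product
\[
  f(z):=\frac{f_0(z)+z^n}{1+z^n\overline{f_0(1/\bar z)}} .
\]
Then $f\to f_0$ on compact subsets of $\D$. Within $c_0/n$ of
$\partial\D$, we have $c_0n\le|f'|\le C_0n$ and $|f''|\le C_0n^2$. So we
can fix a small $\rho>0$, independent of $n$, such that $f$ is univalent
on each disk of radius $\rho^{1/4}/n$ centered on $\partial\D$, and the
logarithms of $f'$ and of $\varphi_0:=\psi/f'$ oscillate by at most
$\delta$ there.

Lift an ideal triangulation of $X$ to $\D$, and fix one triangle. Its
vertices, and the three arcs of $\partial\D$ between them, have
\emph{generation} $0$. Let $I$ be an arc of generation $j$. The vertices
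inside $I$ which are joined by an edge to an endpoint of $I$ have
generation $j+1$. They accumulate only at the endpoints, and divide $I$
into arcs of generation $j+1$. The \emph{parent} of such a vertex is the
endpoint to which it is joined; for the one vertex joined to both, we
choose either. For a vertex $w$, let $J_w$ be the union of the two arcs of
its generation which end at $w$.

We lift all this by the covering $f\colon\partial\D\to\partial\D$, and
call the lifted vertices \emph{cusps}. For a cusp $\tau$, we set
\[
 \ell_\tau:=\frac{|J_{f(\tau)}|}{|f'(\tau)|},\qquad
 \zeta_\tau(z):=\ell_\tau\frac{\tau+z}{\tau-z},\qquad
 z_\tau:=\zeta_\tau^{-1}(1),
\]
\[
 T_\tau:=\{z\,;\,\Re\zeta_\tau(z)\ge c_*,\ |z-\tau|\le\rho^{1/3}/n\},
\]
where $c_*>0$ is a small constant depending only on the triangulation. We
call $\tau$ \emph{small} if $\ell_\tau<\rho/n$, and \emph{large}
otherwise. There are finitely many large cusps. For small $\tau$, the set
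$T_\tau$ is a whole horodisk. The following properties hold if $\rho$ is
small enough.

\begin{enumerate}
\item[(G1)] Let $dV:=f^*(W\,dw)$. On $T_\tau$ we have
$|dV|\asymp|d\zeta_\tau|$ and
$V=\mathrm{const}+w_\tau\zeta_\tau+O(1)$. Here $w_\tau$ is a multiple of
some $v_j$, and $|w_\tau|\asymp1$.
\item[(G2)] The horodisks $\{\Re\zeta_\tau\ge C\}$ of two cusps are
disjoint if one of the cusps is small. For two large cusps, this holds
with $C_0$ in place of $C$.
\item[(G3)] Children of small cusps are small. If $\upsilon$ is a small
child of $\tau$ and $\zeta_\tau(\upsilon)=it$, then $|t|\ge c$,
$\ell_\upsilon\asymp\ell_\tau/t^2$, $\ell_\upsilon\le(1-c)\ell_\tau$ and
$z_\upsilon\in T_\tau$. Moreover $\zeta_\tau=it+O(1)$ at $z_\upsilon$ and
at all descendants of $\upsilon$.
\item[(G4)] Let $\tau$ be small. In the coordinate $\zeta_\tau$, its
descendants have distance at least $c$ from $0$ and from all cusps
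$\upsilon\neq\tau$ with $\ell_\upsilon\ge\ell_\tau$. Every other cusp with
$|\zeta_\tau|\ge C$ is a descendant of $\tau$.
\item[(G5)] If $1-|z|\le\rho/n$, then $z\in T_\tau$ for a cusp $\tau$ such
that $f(\tau)$ is a vertex of the triangle containing $f(z)$.
\end{enumerate}

For the tessellation itself, these are seen in a half-plane model with the
vertex $w$ at $\infty$. The neighbors of $w$ form a periodic set, and the
complement of $J_w$ is an interval spanned by at most three triangles. The
origin of $\D$ stays in a bounded region at a definite distance from
$J_w$, so $\zeta$ is an affine coordinate of bounded distortion. The
descendants of $w$ fill the sets $J_{w'}$ of its children $w'$, which stay
away from the ends of $J_w$. The form $W\,dw$ is periodic, has no zeros,
and converges exponentially at $\infty$. The constants are uniform because
there are only finitely many configurations modulo deck transformations.
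The properties pass to the lifts since $f$ is almost affine on the disks
fixed above. For cusps not lying in one such disk, (G2) follows from
$\ell_\tau\ell_\upsilon\le C_0\rho/n^2$, with $C_0$ independent of $\rho$.

\subsection*{The multiplier}
By (G4), there is a cut-off $\chi$ such that $\chi(\Im\zeta_\tau)=1$ at
all descendants of each small cusp $\tau$. We enumerate the cusps by
non-increasing $\ell_\tau$, and write $\upsilon\prec\tau$ if $\upsilon$
comes first. Suppose that $\Phi_\upsilon$ is defined for
$\upsilon\prec\tau$. We set
\[
 \varphi_\tau:=\varphi_0(\tau)\exp\sum_{\upsilon\prec\tau}
   \Phi_\upsilon(\zeta_\upsilon(\tau)),\qquad
 \sigma_\tau:=|\varphi_\tau|,
\]
\[
 b_\tau:=\begin{cases}
   n^{-1/2}&\text{if $\tau$ is large},\\
   N_*\sigma_\tau&\text{if $\tau$ is small and its parent is large},\\
   \max(b_{\tau'},N_*\sigma_\tau)&\text{if its parent $\tau'$ is small}.
 \end{cases}
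\]
Define $N_\tau>0$ and $\theta_\tau\in[-\pi,\pi]$ by
\begin{equation}\label{eq:N}
 N_\tau\varphi_\tau\ip{w_\tau,\e(\tau)}=2\eta\,b_\tau e^{i\theta_\tau}.
\end{equation}
Let $\Gamma_\tau,h_\tau,\Phi_\tau,B_\tau$ be given by Lemmas
\ref{lem:model} and \ref{lem:Phi} for these values. Since $\mathcal E$ is
a compact set of generic vectors, $N_\tau\asymp b_\tau/\sigma_\tau$. In
particular, $N_\tau\ge cN_*$ for small $\tau$. Finally, we put
\[
 \alpha_1:=\exp\Bigl(\sum_\tau\Phi_\tau\circ\zeta_\tau\Bigr)\psi W(f)\,dz,
 \qquad Z_1:=\int_0\alpha_1 .
\]

\begin{lemma}\label{lem:local}
The form $\alpha_1$ is well defined and admissible on $\D$, and
\begin{equation}\label{eq:local}
 \alpha_1=\varphi_\tau\exp\bigl(\Gamma_\tau(\zeta_\tau/N_\tau)
     +O(\delta)\bigr)\,dV\qquad\text{on }T_\tau .
\end{equation}
If $\tau$ is small, the values of
$\sum_{\upsilon\prec\tau}\Phi_\upsilon\circ\zeta_\upsilon$ at $\tau$ and
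at any descendant of $\tau$ differ by $O(\delta)$. For each fixed $c'>0$,
the function $\alpha_1/dz$ is bounded on $\D_{1-c'/n}$ independently of
$n$, and $\int|\alpha_1-\alpha|=o(1)$ along all radii of this disk.
\end{lemma}

\begin{proof}
For $\upsilon\ne\tau$, write $\zeta_\tau(\upsilon)=it_\upsilon$, and put
\[
 s_\upsilon:=|it_\upsilon+\ell_\tau|=\frac{2\ell_\tau}{|\tau-\upsilon|},
 \qquad r_\upsilon:=s_\upsilon^2\,\frac{\ell_\upsilon}{\ell_\tau}.
\]
A direct computation gives
\[
 |\zeta_\upsilon(z)-\zeta_\upsilon(\tau)|
   =\frac{r_\upsilon}{|\zeta_\tau(z)-it_\upsilon|},\qquad
 |\zeta_\upsilon(\tau)|\le\frac{r_\upsilon}{s_\upsilon}.
\]
We first sum over small $\upsilon$. By (G2), $r_\upsilon\le C$, and the
$\zeta_\tau$-half-plane contains disjoint disks of diameter $cr_\upsilon$
tangent at $it_\upsilon$. We compare the sums with area integrals over
these disks, in a variable $u$.

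Let $\upsilon\succ\tau$ and $z\in T_\tau$. The disks lie in
$\{\Re u\le C\min(1,|u+\ell_\tau|^2)\}$, because
$r_\upsilon\le s_\upsilon^2$. The integrals of
$(1+|u-\zeta_\tau(z)|)^{-2}$ and $|u+\ell_\tau|^{-2}$ over this region are
bounded. So $\sum|\zeta_\upsilon(z)|^2\le C$, and \eqref{eq:Phi} gives
$\sum|\Phi_\upsilon(\zeta_\upsilon(z))|\le C\delta$.

Let $\upsilon\prec\tau$, so that $s_\upsilon^2\le r_\upsilon\le C$. Let
$z$ be a point of $T_\tau$ or a descendant of $\tau$. Then
$|\zeta_\tau(z)-it_\upsilon|\ge c$ by (G4). By \eqref{eq:Phi},
\[
 \sum|\Phi_\upsilon(\zeta_\upsilon(z))-\Phi_\upsilon(\zeta_\upsilon(\tau))|
 \le C\delta\sum r_\upsilon\min\Bigl(1,\frac{r_\upsilon}{s_\upsilon}\Bigr)
 \le C\delta\iint_{|u|\le C}\frac{dA}{|u+\ell_\tau|}\le C\delta .
\]

The large cusps are $c_0/n$ apart. By \eqref{eq:Phi} and induction, they
satisfy $c_0\le n\sigma_\upsilon\le C_0$ and $N_\upsilon\ge c_0\sqrt n$.
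For them the preceding estimates hold with $C\delta$ replaced by $o(1)$.
Together with \eqref{eq:Phi} and the choice of $\rho$, this proves
\eqref{eq:local} and the second assertion.

The same area comparison in the $z$-plane gives
$\sum_\upsilon|\zeta_\upsilon(z)|^2\le C_0/(n(1-|z|))$ on $\D_{1-c'/n}$.
Also $|f|\le1-c_0$ there. So the series converges in $\D$, the function
$\alpha_1/dz$ is bounded as asserted, and $\alpha_1\to\alpha$ on compact
subsets of $\D$. The last assertion follows.
\end{proof}

Let $\upsilon$ be a small child of $\tau$ with $\zeta_\tau(\upsilon)=it$.
Comparing \eqref{eq:local} for $\tau$ and $\upsilon$ at $z_\upsilon$, we
get
\begin{equation}\label{eq:child}
 \sigma_\upsilon=\sigma_\tau
   \exp\bigl(\Re\Gamma_\tau(it/N_\tau)+O(\delta)\bigr)
 \asymp\frac{\sigma_\tau}{1+|t|/N_\tau}.
\end{equation}
It follows that
\begin{equation}\label{eq:mono}
 \sigma_\upsilon\ell_\upsilon^{-3/4}\ge\sigma_\tau\ell_\tau^{-3/4}.
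\end{equation}
Here we use $\ell_\upsilon\asymp\ell_\tau/t^2$ if $|t|$ exceeds a large
constant, and $\ell_\upsilon\le(1-c)\ell_\tau$ otherwise. By
\eqref{eq:local} and (G1),
\begin{equation}\label{eq:density}
 \Bigl|\frac{\alpha_1}{dz}\Bigr|\asymp\frac{\sigma_\tau}{\ell_\tau}\cdot
   \frac{|\zeta_\tau|^2}{1+|\zeta_\tau|/N_\tau}
 \ge c\,\frac{\sigma_\tau}{\ell_\tau}|\zeta_\tau|
 \qquad\text{on }T_\tau .
\end{equation}
Also $1-|z|\ge c\,\ell_\tau|\zeta_\tau|^{-2}$ on $T_\tau$. So (G5) and
\eqref{eq:mono} yield $|\alpha_1/dz|\ge c_0(n(1-|z|))^{-1/4}$ for
$1-|z|\le\rho/n$. We fix a large number $A\ge4\max|\alpha/dz|$,
independent of $n$, and choose $r=1-c'/n$ with $c'<\rho$ so small that
\begin{equation}\label{eq:A}
   |\alpha_1|\ge2A|dz|\qquad(r\le|z|<1).
\end{equation}

\subsection*{Heights}
Let $|\e'-\e(\tau)|\le\delta$ and $x:=\Re\ip{Z_1,\e'}$. If $\tau$ is
small, $z\in T_\tau$ and $\xi:=\zeta_\tau(z)/N_\tau$, then
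\begin{equation}\label{eq:tract}
 x(z)-x(z_\tau)=b_\tau\Re h_\tau(\xi)
   +O\bigl(\sigma_\tau+\delta b_\tau\log(1+|\xi|)\bigr).
\end{equation}
To see this, integrate \eqref{eq:local} along the segment from $1$ to
$\zeta_\tau(z)$, whose length is $O(\sigma_\tau+b_\tau\log(1+|\xi|))$. The
factor $e^{O(\delta)}$ and the change from $\e'$ to $\e(\tau)$ contribute
$O(\delta)$ times this length. Replacing $dV$ by $w_\tau d\zeta_\tau$
costs $O(\sigma_\tau)$, by (G1) and integration by parts, since
$e^{\Gamma_\tau}$ has bounded variation on the segment. By \eqref{eq:N},
what remains is the main term.

For large $\tau$, the same holds with an additional error $o(1)$, because
the part of the segment outside $T_\tau$ has length $o(1)$. In both cases
\eqref{eq:model} gives
\begin{equation}\label{eq:up}
 x(z)-x(z_\tau)\ge b_\tau\log(1+|\xi|)-Cb_\tau-o(1).
\end{equation}

Each small cusp $\tau$ has a \emph{lineage} $\tau_0,\dots,\tau_m=\tau$.
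This is the sequence of small cusps in which each is the parent of the
next and the parent of $\tau_0$ is large. We abbreviate the subscript
$\tau_j$ to $j$, take $\e'=\e(\tau)$, and put
\begin{gather*}
 it_j:=\zeta_j(\tau_{j+1}),\qquad
 \Lambda_j:=\sigma_j\min(|t_j|,N_j),\qquad
 \nu_j:=\log\frac{b_j}{N_*\sigma_j}\ge0,\\
 x_j:=\Re\ip{Z_1(z_j)-Z(\tau),\e(\tau)} .
\end{gather*}
Applying \eqref{eq:up} to the parent of $\tau_0$, we get $x_0\ge-o(1)$.
The next proposition is the key estimate.

\begin{proposition}\label{prop:key}
For $j<m$ we have $x_{j+1}-x_j\ge-C\Lambda_j$. For $l\le m$ we have
\begin{equation}\label{eq:key}
 x_l-x_0\ge-Cb_l+b_0\nu_l+\frac c\delta\sum_{j<l}\sigma_j
     -C\delta\sum_{j<l}\Lambda_j .
\end{equation}
\end{proposition}

\begin{proof}
Put $y_j:=t_j/N_j$ and $\gamma_j:=\Re\Gamma_j(iy_j)$. Note that
$\Lambda_j\asymp b_j\min(|y_j|,1)$ and $\Lambda_j\ge c\sigma_j$. By
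\eqref{eq:model}, both $\Re h_j(iy)$ and $\Re(h_j+\Gamma_j)(iy)$ are at
least $\log(1+|y|)-C$. This absorbs the logarithmic error in
\eqref{eq:tract} when $|y_j|$ is large. So \eqref{eq:tract} and (G3) give
the first assertion and, by \eqref{eq:feedback}, also
\begin{equation}\label{eq:step}
 x_{j+1}-x_j\ge-b_j\gamma_j-C\sigma_j-C\delta\Lambda_j .
\end{equation}

For $j<l$, it follows from \eqref{eq:bdry} and (G3) that
\[
 \Re\Phi_j(\zeta_j(\tau_l))\ge
 p_j:=\gamma_j+\frac{B_j-C}{N_j}-C\delta\frac{\Lambda_j}{b_j}.
\]
Let $\upsilon\prec\tau_l$ be a small cusp which is not an ancestor of
$\tau_l$. Then $|\zeta_\upsilon(\tau_l)|\le C$ by (G4). The term $B/N$
then dominates in \eqref{eq:bdry}, and so
$\Re\Phi_\upsilon(\zeta_\upsilon(\tau_l))\ge0$. Using Lemma
\ref{lem:local} for the cusps preceding $\tau_j$, we obtain
\[
 S_j:=p_j+\dots+p_{l-1}\le\log(\sigma_l/\sigma_j)+C .
\]
Put $b_{-1}:=0$. The sequence $b_j$ is non-decreasing. If $b_j>b_{j-1}$,
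then $b_j=N_*\sigma_j$, and hence $S_j\le\log(b_l/b_j)-\nu_l+C$. Summation
by parts gives
\[
 \sum_{j<l}b_jp_j=\sum_{j<l}(b_j-b_{j-1})S_j
 \le\int_0^{b_l}\Bigl(\log\frac{b_l}b+C\Bigr)db-b_0\nu_l
 \le Cb_l-b_0\nu_l .
\]
We now sum \eqref{eq:step}. Since $b_jB_j/N_j\ge c\sigma_j/\delta$ and
$\delta$ is small, we get \eqref{eq:key}.
\end{proof}

\subsection*{Attaching the barriers}
A \emph{stopping arc} is an arc, of any generation, which is maximal among
those having an endpoint $\tau$ with $b_\tau>1$. Stopping arcs have
disjoint interiors. We call a cusp \emph{active} if it is interior to no
stopping arc. The parent of an active cusp has $b\le1$. So
\eqref{eq:child} gives
\begin{equation}\label{eq:active}
  b_\tau\le C\qquad\text{for every active }\tau .
\end{equation}

Let $I$ be a stopping arc, with endpoints $\tau,\tau'$ and $b_\tau>1$.
Both are active, and $b_\tau=N_*\sigma_\tau$. Along a lineage, $b$ starts
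from $o(1)$ and grows by a bounded factor at each step. So
$\ell_{\tau'}\asymp|I|\asymp\ell_\tau=o(1/n)$.

Let $\Delta_I$ be the lift by $f$, adjacent to $I$, of the open hyperbolic
half-plane over $f(I)$. It lies outside $\overline\D_r$. We identify it
conformally with the strip $\{|\Im s|<3\}$ so that $I$ becomes $\Im s=3$.
The coordinate $s$ is fixed once for each of the finitely many classes of
$f(I)$ modulo deck transformations. As $c_*$ is small,
$\{\Im s\le2\}\subset T_\tau\cup T_{\tau'}$, and the point $s=0$ lies in
both horodisks, with $\zeta_\tau,\zeta_{\tau'}=O(1)$. So \eqref{eq:local}
gives $\sigma\asymp1/N_*$ and $b\asymp1$ at both endpoints, and
\begin{equation}\label{eq:collar}
  c\,\sigma_\tau|ds|\le|\alpha_1|\le C|ds|\qquad(\Im s\le2).
\end{equation}
Put $x_I:=\Re\ip{\int_{s=0}\alpha_1,\e(\tau)}$. Towards either end of the
strip, \eqref{eq:local}, (G1) and \eqref{eq:model} show that
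$\ip{\alpha_1,\e(\tau)}$ equals $2b\,d\zeta/\zeta$ up to a small relative
error, where $b$ and $\zeta$ belong to that endpoint. Hence there is $a_0$,
depending only on $N_*$ and the constants, such that
\begin{equation}\label{eq:ends}
 \pm\,\partial x_I/\partial(\Re s)\ge c\qquad
 (\pm\Re s\ge a_0,\ \Im s\le1).
\end{equation}
We fix $L$ so that $x_I<L-1$ for $|\Re s|\le a_0$, $\Im s\le 1$, and so
that $L\ge C_2+2$, where $C_2$ is the constant in \eqref{eq:bad} below.
Then we fix $a$ so that $x_I>L+1$ for $|\Re s|\ge a-1$, $\Im s\le1$. Let
\[
  K_I:=\{|\Re s|\le a,\ |\Im s|\le1\}.
\]

By $f$ and a deck transformation, $K_I$ becomes one of finitely many
Jordan domains in the $w$-disk. There $\alpha_1=\varphi W\,dw$, and by
\eqref{eq:collar} the possible $\varphi$ form a normal family bounded away
from zero. Given $\varepsilon_1\in(0,\varepsilon)$, we choose a finite
$\varepsilon_1$-net of the possible pairs $(\log\varphi,\e(\tau))$, and
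apply Lemma \ref{lem:barrier} to its members. We obtain a \emph{finite
list of barriers, independent of $\alpha$, $\e$, $\kappa$ and $n$}. For
each $I$, choose a barrier $(S,\beta,x)$ from the list with
$\beta=e^u\alpha_1$ and $|u|\le2\varepsilon_1$ on $K_I$, whose generic
vector is $\varepsilon_1$-close to $\e(\tau)$.

If $\varepsilon_1$ is small, \eqref{eq:ends} shows that $K_I\cap\{x<L\}$
is a curvilinear rectangle. The component of $\{x<L\}\subset S$ containing
it is simply connected, by the maximum principle. The upper side of the
rectangle divides this component into two parts. Let $S_I$ be the part
beyond $K_I$, including that side. For every $I$, we remove from $\D$ the
subset
\[
  \{\Im s\ge1\}\cup\{|\Re s|\ge a,\ \Im s\ge-1\}
\]
of $\Delta_I$, and attach $S_I$ along the upper side. The result is a
simply connected Riemann surface $M_0$, to which Lemma \ref{lem:dbar}
applies. Deleting the end boxes $\{|\Re s|\ge a-1,\ |\Im s|\le1/4\}$ of
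all $K_I$, we get a simply connected surface $M$.

Let $\chi_0(\Im s)$ increase smoothly from $0$ at $-1/4$ to $1$ at $1/4$.
We define $\tilde\alpha$ to be $e^{\chi_0u}\alpha_1$ on $K_I$, $\beta$ on
$S_I$, and $\alpha_1$ elsewhere. Its failure to be holomorphic is the form
$\mu:=u\,\bar\partial\chi_0$.

We need a correction which is small on compact subsets of $\D$. Put
$n':=[\sqrt n]$, and use $\chi_0$ to interpolate between $z^{n'}$ on $\D$
and the constant $\tau^{n'}$ on $S_I$. The $\bar\partial$ of this function
is $o(1)|ds|$. By Lemma \ref{lem:dbar}, a change of size $o(1)$ makes it a
function $P$ holomorphic on $M$. In particular, $1/2\le|P|\le2$ on the
$K_I$. The same lemma gives $v$ with $\bar\partial v=\mu/P$ on $M$ and
$|v|\le C(a)\varepsilon_1$. Then
\[
   \alpha':=e^{-Pv}\tilde\alpha
\]
is admissible on $M$. Since $P\to0$ on compact subsets of $\D$, Lemma
\ref{lem:local} gives
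\begin{equation}\label{eq:radial}
  \int|\alpha'-\alpha|=o(1)\quad\text{along all radii of }\D_r .
\end{equation}

Similarly, let $\tilde Z\colon M\to\C^{k+1}$ interpolate by $\chi_0$
between $Z_1$ and the primitives of the forms $\beta$ which agree with
$Z_1$ at $s=0$. We fix $\varepsilon_1$, in terms of $\varepsilon$, $N_*$
and $a$ only, so that $|\alpha'|$ is within a factor $2$ of $|\alpha_1|$
and $|\beta|$ where these are defined, $|\tilde Z-Z_1|\le1$ on the $K_I$,
and
\begin{equation}\label{eq:tilde}
   |d\tilde Z-\alpha'|\le\varepsilon|\alpha'| .
\end{equation}

\subsection*{Lengths}
We assign an active cusp $\tau(q)$ to each $q\in M\setminus\D_r$. If $q$
lies in $\Delta_I$ or $S_I$, it is the endpoint $\tau$ of $I$ used above.
Otherwise it is a cusp with $q\in T_{\tau(q)}$, given by (G5) for a
triangle outside the half-planes.

\begin{lemma}\label{lem:length}
Let $\gamma$ be a path in $M\setminus\D_r$ from $p\in\partial\D_r$ to $q$.
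Then $|p-\tau(q)|\le|\gamma|/A+o(1)$, and $|p-q|\le|\gamma|/A$ if
$q\in\partial\D_r$. If $\tau(q)$ is small, with lineage
$\tau_0,\dots,\tau_m$, then
\begin{equation}\label{eq:length}
  \sum_{j<m}\Lambda_j\le C|\gamma|+C\sum_{j<m}\sigma_j+o(1).
\end{equation}
\end{lemma}

\begin{proof}
If $\gamma$ visits $S_I$, it first crosses $K_I$, which costs at least
$c\sigma_\tau$ by \eqref{eq:collar}. We replace the portion between its
first and last points in $K_I\cup S_I$ by a Euclidean segment of length
$O(\ell_\tau)$. We assign to this segment the density
$c\sigma_\tau/\ell_\tau$, which exceeds $A$ for large $n$. Doing this
successively, we get a path in $\D$ which is no longer than $\gamma$. The
first two assertions now follow from \eqref{eq:A}.

For the third, prolong the path radially inward to $|z|=1-1/n$, at the
cost $o(1)$. Let $C'$ be a large constant. For each $j<m$ with $|t_j|$
larger than a still larger constant, consider the annulus
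\[
  \mathcal A_j:=\{C'\ell_{j+1}\le|z-\tau_{j+1}|\le|\tau_j-\tau_{j+1}|/2\}.
\]
By (G3), its width is $\asymp|t_j|\ell_{j+1}$. Its hole contains the later
annuli and the end of the path. So the annuli are disjoint, and the path
crosses each of them.

By (G5), $\mathcal A_j\cap\D$ is covered by $T_{\tau_j}$ and by horodisks
$T_\upsilon$, where $\upsilon$ is a child of $\tau_j$ with
$|\zeta_j(\upsilon)|\asymp|t_j|$ or a descendant of such a child. Since
$\tau_m$ is active, the stopping arcs whose segments meet $\mathcal A_j$
also have endpoints of this kind. By \eqref{eq:child}, \eqref{eq:mono} and
\eqref{eq:density}, the density along the path in $\mathcal A_j$ is at
least $c\sigma_{j+1}/\ell_{j+1}$. Thus the crossing costs at least
$c\sigma_{j+1}|t_j|\ge c\Lambda_j$. For the remaining $j$, we have
$\Lambda_j\le C\sigma_j$.
\end{proof}

Let $d_r$ be the distance from $\overline\D_r$ in $M$, and put
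\[
  \mathcal H(q):=\Re\ip{\tilde Z(q)-Z(\tau),\e(\tau)}\qquad(\tau=\tau(q)).
\]

\begin{proposition}\label{prop:compact}
The set $\mathcal B:=\{q\in M\setminus\D_r\,;\,
\mathcal H(q)+6\varepsilon d_r(q)\le2\}$ is relatively compact in $M$.
There is $R$, depending only on $\varepsilon$ and the $a_j$, such that
$d_r\le R-1$ on $\mathcal B$.
\end{proposition}

\begin{proof}
Let $\tau=\tau(q)$, and define
\[
 Y(q):=\begin{cases}
   x(q)+\varepsilon\dist_\beta(q,K_I)&(q\in S_I),\\
   x_I(q)&(q\in M\cap\Delta_I),\\
   b_\tau\log(1+|\zeta_\tau(q)|/N_\tau)&(\text{otherwise}).
 \end{cases}
\]
Since the list of barriers is finite, $Y\ge-C_1$, where $C_1$ depends only
on $\varepsilon$ and the $a_j$. By Lemma \ref{lem:barrier} and
\eqref{eq:ends}, for each fixed $\tau$ the set
$\{q\,;\,\tau(q)=\tau,\ Y(q)\le L-2\}$ is relatively compact in $M$.

By \eqref{eq:up}, and since $\dist_\beta(\cdot,K_I)\le2d_r$ on $S_I$, we
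have
\[
 \mathcal H(q)+4\varepsilon d_r(q)\ge
    \Re\ip{Z_1(z_\tau)-Z(\tau),\e(\tau)}+Y(q)-C .
\]
The first term on the right is $o(1)$ if $\tau$ is large, and equals $x_m$
if $\tau$ is small. In the latter case, \eqref{eq:key}, \eqref{eq:active}
and \eqref{eq:length} give
$x_m+\varepsilon d_r(q)\ge\sum_{j<m}\sigma_j-C$, because $\delta$ is
small. Consequently,
\begin{equation}\label{eq:bad}
  \varepsilon d_r(q)+\sum_{j<m}\sigma_j+Y(q)\le C_2
  \qquad(q\in\mathcal B),
\end{equation}
where the sum is empty for large $\tau$. The constant $C_2$ is independent
of $L$, $a$ and $\varepsilon_1$, so our choice of $L$ was legitimate. We
may take $R:=1+(C_1+C_2)/\varepsilon$. Since $Y\le L-2$ on $\mathcal B$,
it remains to show that $\tau(q)$ takes only finitely many values there.

From now on $n$ is fixed. For $q\in\mathcal B$ with $\tau(q)$ small, the
quantities $\sum\sigma_j$, $\sum\Lambda_j$ and $x_m$ are bounded above. By
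the first assertion of Proposition \ref{prop:key}, so are all $x_j$. The
bound on $x_0$, with \eqref{eq:up} for the large parent, leaves finitely
many possibilities for $\tau_0$. So $b_0$ is bounded away from zero. Then
\eqref{eq:key} bounds all $\nu_j$, and hence all
$\sigma_j\ge b_0e^{-\nu_j}/N_*$ are bounded away from zero. This bounds
$m$ and the $N_j$, and then the $t_j$ by \eqref{eq:child}. Thus only
finitely many lineages occur.
\end{proof}

\begin{proof}[Proof of the main lemma]
The first part of (i) is \eqref{eq:radial}. To prove the second, let
$\kappa_1>0$ be small, and take a path in $M$ from $0$ to
$p\in\overline\D_r$. Starting from $0$, mark successively the first point
of the path which lies in $\overline\D_r$ at Euclidean distance at least
$\kappa_1$ from the previous mark. Let $z,z'$ be consecutive marks.

If $|z-z'|\le2\kappa_1$, the length between them is at least
$|Z(z)-Z(z')|-o(1)$, by \eqref{eq:radial}. The ratio of $|Z(z)-Z(z')|$ to
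the $\alpha$-distance of $z,z'$ tends uniformly to $1$ as $\kappa_1\to0$.
If $|z-z'|>2\kappa_1$, the path reaches $z'$ by an excursion outside
$\D_r$ whose ends are at least $|z-z'|/2$ apart. By Lemma
\ref{lem:length}, this excursion is longer than the $\alpha$-distance of
$z,z'$. The last mark is within $\kappa_1$ of $p$. Choosing $\kappa_1$
small and then $n$ large, we get $d'\ge d-\kappa/2$ on $\overline\D_r$.

By Proposition \ref{prop:compact}, there is a compact bordered domain
$M'\subset\{d_r<R\}$ which has $\overline\D_r$ in its interior and whose
boundary misses $\mathcal B$. For $q\in M'\setminus\D_r$, take a path
$\gamma$ in $M\setminus\D_r$ from some $p\in\partial\D_r$ to $q$ with
$|\gamma|<\min(R,d_r(q)+\kappa/4)$.

Consider any path from $0$ to $q$. Let $p_1$ be its last point in
$\overline\D_r$, and let $\gamma_1$ be the remaining part. By Lemma
\ref{lem:length} and the choice of $A$, we have
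$d(p_1)\ge d(p)-(|\gamma|+|\gamma_1|)/4-o(1)$. Since
$|\gamma_1|\ge|\gamma|-\kappa/4$, the length of the path is at least
\[
  d(p_1)-\kappa/2+|\gamma_1|\ge d(p)+|\gamma|/2-\kappa .
\]
This proves (ii).

Finally, $|p-\tau(q)|\le R/A+o(1)$. So, if $A$ and then $n$ are large, the
continuity of $Z$ and $\e$ and \eqref{eq:tilde} give
\[
 \Re\ip{\textstyle\int_\gamma\alpha',\e(p/r)}
   \ge\mathcal H(q)-1-2\varepsilon|\gamma| .
\]
For $q\in\partial M'$, the right side is at least
$1-8\varepsilon|\gamma|$. Returning to the original $\e$ costs at most
$\varepsilon|\gamma|$, and we get (iii).
\end{proof}

\section{Proof of the theorem}

An admissible form $\alpha=(\alpha^0,\dots,\alpha^k)$ on a simply
connected surface has a \emph{development} $F$ into $G$, defined by
$F^{-1}dF=\sum E_j\alpha^j$ and a fixed value $F(0)\in\Omega$.

\begin{proposition}\label{prop:step}
Let $\alpha$ be admissible near $\overline\D$ with
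$F(\overline\D)\subset\Omega$, and let $r_0<1$ and $T>0$. Then there are a
closed conformal disk $\mathcal D$, containing $\overline\D_{r_0}$ in its
interior, and an admissible form $\hat\alpha$ near $\mathcal D$ with the
following properties: $\hat\alpha$ is as close as we like to $\alpha$ on
$\overline\D_{r_0}$, its development maps $\mathcal D$ into $\Omega$, and
$\dist(0,\partial\mathcal D)>T$.
\end{proposition}

\begin{proof}
Take a smooth function $\varrho\colon G\to[0,1]$ which vanishes near
$F(\overline\D)$ and equals $1$ outside a compact subset of $\Omega$. Its
left-invariant derivatives are bounded. By Taylor's formula, there are
$A>0$ and a continuous map $y\mapsto\e_y$ on $G$, with $|\e_y|\le1$, such
that
\begin{equation}\label{eq:taylor}
 \varrho(F'(q))\le\varrho(F'(p))
  -A\Re\ip{\textstyle\int_\gamma\alpha',\e_{F'(p)}}+A|\gamma|^2
\end{equation}
for every admissible $\alpha'$ with development $F'$, and every path
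$\gamma$ from $p$ to $q$. Choose $\varepsilon$ with
$1/(6A\varepsilon)>T+1+\max d$, and let $R$ be given by the main lemma.
Then choose $\lambda$ with $R^2\lambda\le1/4$ and
$A(R\lambda+R^2\lambda^2)\le1/4$. We follow the function
\[
   \Theta:=2A\varepsilon d-\varrho\circ F,
\]
which is initially non-negative.

Apply the main lemma with $\e=\e_F$, and let $\Theta'$ be the
corresponding function on $M$. By (i), $F'$ is close to $F$ on
$\overline\D_r$ if $\kappa$ is small. So $\Theta'\ge\Theta$ there, up to
an error as small as we like. By (ii), (iii) and \eqref{eq:taylor},
\[
 \Theta'>\min_{\partial\D}\Theta-\frac13\ \text{ on }M'\setminus\D_r,
 \qquad
 \Theta'>\min_{\partial\D}\Theta+\frac{A\lambda}2\ \text{ on }\partial M'.
\]
We pass to the universal cover of the interior of $M'$. It is a disk
containing $\overline\D_r$, and distances do not decrease. As $\varrho$ is
bounded, the second inequality holds outside a compact subset of the
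cover. We restrict to a large closed subdisk and repeat the process, with
the same $\varepsilon$ and $\lambda$.

After finitely many steps, we get a closed disk with $\Theta>-1/2$
everywhere and $\Theta>1$ on the boundary. Then
$\{d\le1/(4A\varepsilon)\}$ lies in the interior, and $\varrho\circ F<1$
on it. So this set is mapped into $\Omega$. Take a compact bordered domain
in it which contains $\{d\le1/(5A\varepsilon)\}$. A large closed disk in
the universal cover of its interior is the desired $\mathcal D$.
\end{proof}

\begin{proof}[Proof of the theorem]
Take a non-empty open set $\Omega'$ whose closure lies in $\Omega$. We
start from a small multiple of $W(z/2)\,dz$ on $\overline\D$, whose
development lies in $\Omega'$. We apply Proposition \ref{prop:step} to
$\Omega'$ repeatedly, with $T=1,2,\dots$. This yields admissible forms
$\alpha_j$ and an increasing sequence of closed disks $\mathcal D_j$, each
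in the interior of the next, such that the $\alpha_j$-distance from $0$ to
$\partial\mathcal D_j$ exceeds $j$. Here $\alpha_{j+1}$ is as close as we
like to $\alpha_j$ on $\mathcal D_j$.

If the approximations are close enough, the forms converge on
$\bigcup\mathcal D_j$ to an admissible form $(1,g,\dots,g^k)\omega$, with
$g$ non-constant, whose norm is at least $|\alpha_j|/2$ on $\mathcal D_j$.
Hence the metric \eqref{eq:metric} is complete, and the development lies
in $\Omega$. The union is simply connected, and $g$ omits at least three
values. By Picard's theorem, the union is biholomorphic to $\D$.
\end{proof}

\begin{proof}[Proof of the corollary]
In each case we take $\Omega$ relatively compact. No further value is
omitted, by the bound $k+2$ quoted in the introduction.

For (1), let $G=\C^3$ and
$dF=\frac12(1-g^2,\,i(1+g^2),\,2g)\,\omega$. Then $\Re F$ is a minimal
immersion with Gauss map $g$ and metric $\frac14(1+|g|^2)^2|\omega|^2$.

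For (2), let $G=\SL(2,\C)$ and
\[
  F^{-1}dF=\pmt{g&-g^2\\1&-g}\omega .
\]
By Bryant's representation \cite{B}, $F^{-1}(F^{-1})^*$ has constant mean
curvature one and hyperbolic Gauss map $g$. Since $F$ is bounded, its
metric is comparable to \eqref{eq:metric}.

For (3), we use \eqref{eq:leg}, and choose $\Omega\subset\SL(2,\C)$ so
that $x_{11}/x_{21}\in U_+$ and $x_{12}/x_{22}\in U_-$ for all
$(x_{ij})\in\Omega$.
\end{proof}

\begin{remark}
The proof can start from any admissible form on $\overline\D$ with
non-constant $g$. Thus every compact non-flat minimal disk whose Gauss map
omits four given points is approximated, on compact subsets of its
interior, by complete minimal disks which omit the same points and stay in
an arbitrarily small neighborhood of it.
\end{remark}

Our construction passes to universal covers and does not control periods.
This leaves the following problem.

\begin{question}
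Does a complete bounded minimal surface whose Gauss map omits four points
exist with every orientable open topological type?
\end{question}

The theorem also applies to the Legendrian curves and improper affine
fronts considered at the end of \cite{MUY}. The number three below is
again the largest possible (cf.\ \cite{K,KN}).

\begin{proposition}
For any three values, there is a complete bounded holomorphic immersion
$(X,Y,Z)\colon\D\to\C^3$ with $dZ+Y\,dX=0$ such that $dY/dX$ is
non-constant and omits these values. The curve $(X,Y)$ is complete and
bounded in $\C^2$. The associated improper affine front is bounded and
weakly complete, and its Lagrangian Gauss map omits the three values.
\end{proposition}

\begin{proof}
For a map into the Heisenberg group, we have
\[
 F=\pmt{1&Y&-Z\\0&1&X\\0&0&1},\qquad
 F^{-1}dF=\pmt{0&dY&-dZ-Y\,dX\\0&0&dX\\0&0&0}.
\]
So the theorem with $k=1$ gives a bounded curve with $dX=\omega$,
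$dY=g\omega$ and $dZ+Y\,dX=0$, for which $|dX|^2+|dY|^2$ is complete. By
Mart\'\i nez' formula \cite{Ma}, used as in \cite{MUY},
\[
 \Bigl(X+\overline Y,\ \tfrac12(|X|^2-|Y|^2)+\Re(XY+2Z)\Bigr)
\]
is a bounded weakly complete improper affine front. Its Lagrangian Gauss
map is $dY/dX=g$.
\end{proof}

\end{document}
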